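\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{cleveref}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\sDP}{\mathrm{DP}_{\mathrm{shuffle}}}
\DeclareMathOperator{\DLap}{DLap}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\title{Pure-DP Selection and Distinct Elements in the Shuffle Model:\\
Nearly Optimal Message Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

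\begin{document}
\maketitle

\begin{abstract}
We give an $\eps$-$\sDP$ protocol for selection among $D$ candidates in which $n\ge\poly\log D$ numbered users send $\tO(1+D/n)$ messages each. This is optimal up to polylogarithmic factors. With $k$ messages per user, the known trade-off placed the number of users between $\Omega(D/k)$ and, for approximate DP only, $\tO(D/\sqrt{k})$ (Chen et al., ITCS 2021). For counting distinct elements, we prove that every $k$-message protocol, robust or not, has error $\tOm(\sqrt{n/k})$. We also give an $\eps$-$\sDP$ protocol with error $O(1/\eps)$ and $\tO(n)$ messages per user, which is therefore nearly optimal as well.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06,DKM06} limits how much the output of an algorithm can depend on any one person. An algorithm $M$ is \emph{$(\eps,\delta)$-DP} if $\Pr[M(x)\in S]\le e^{\eps}\Pr[M(x')\in S]+\delta$ for every event $S$ and all datasets $x,x'$ that differ in one user's input. The case $\delta=0$ is called \emph{pure} DP, or $\eps$-DP, and the case $\delta>0$ is called \emph{approximate} DP.

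In the \emph{central} model a trusted party sees all the data, while in the \emph{local} model~\cite{KLN08} each user's report has to be private by itself. The \emph{shuffle} model~\cite{BEM17,CSU19,EFM19} lies between the two. Each user sends some messages, once, and an analyzer receives all of them in random order.

\begin{definition}\label{def:shuffle}
A shuffle protocol consists of randomizers $R_1,\dots,R_n$, an analyzer, and possibly a public random string $\omega$. User $i$ sends the finite multiset of messages $R_i(x_i,\omega)$. The \emph{view} consists of $\omega$ and a uniformly random ordering of all the messages. The protocol is \emph{$(\eps,\delta)$-$\sDP$} if the view is $(\eps,\delta)$-DP for every value of $\omega$, and \emph{$\eps$-$\sDP$} if this holds with $\delta=0$. It is a \emph{$k$-message protocol} if every user sends at most $k$ messages in expectation, for every input and every $\omega$.
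\end{definition}

As in~\cite{BHNS20,CY22,BEGI25}, the users are numbered and may run different randomizers. Our protocols use this. Our lower bounds allow it, so they also cover the common special case $R_1=\dots=R_n$.

A protocol is \emph{robust} if it stays private when a constant fraction of the users send nothing. Robust protocols are far less accurate than the central model for several tasks~\cite{BCJM21,CU21}. Without robustness, Bitansky et al.~\cite{BEGI25} showed that any central mechanism can be simulated up to a small statistical error, and hence with approximate DP, by garbling it. What remains to be understood is the price of central accuracy, and the usual measure of that price is the number of messages per user.

\subsection{Our Contributions}

Throughout this discussion $\eps$ is a constant, and tildes hide polylogarithmic factors.

In the \emph{selection} problem, user $i$ holds $x_i\in\{0,1\}^D$, and the goal is to output a coordinate $j$ with $\sum_i x_{ij}\ge\max_{j'}\sum_i x_{ij'}-n/10$. It takes $O(\log D)$ users in the central model~\cite{MT07}, but $\Omega(D\log D)$ in the local model~\cite{Ull18}, $\Omega(D)$ with a single shuffled message~\cite{GGK21}, and $\Omega(\sqrt D)$ with a robust protocol~\cite{CU21}; see~\cite{AFN26} for recent work on selection in federated settings. For $k$-message protocols, Chen et al.~\cite{CGKM21} proved that $\Omega(D/k)$ users are necessary and that $\tO(D/\sqrt k)$ suffice under approximate DP when $k\le D$. Under pure DP, we know of no published protocol with $o(D)$ users, for any $k$.

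We close this polynomial gap, and do so with pure DP.

\begin{theorem}\label{thm:sel}
There is a constant $C$ such that for all $D\ge2$, $\eps\in(0,1]$ and $n\ge C(\log D)^3/\eps$, there is a public-coin $\eps$-$\sDP$ protocol that solves selection with probability at least $0.9$. Each user always sends at most $(1+D/n)\cdot\poly(\log D,1/\eps)$ messages, each of $O(\log(D/\eps))$ bits.
\end{theorem}

In other words, $\tO(1+D/k)$ users suffice once $k$ is at least polylogarithmic. The matching lower bound is that of~\cite{CGKM21}. We include a short proof for the model of \Cref{def:shuffle}.

\begin{theorem}\label{thm:sel-lb}
Let $k\ge1$, $\delta\le1/D$ and $n\ge4\ln(20D)$. If a $k$-message $(\eps,\delta)$-$\sDP$ protocol solves selection with probability at least $2/3$, then $nk=\Omega_\eps(D)$.
\end{theorem}

\paragraph{Distinct Elements.}
In the \emph{distinct elements} problem, user $i$ holds $x_i\in[n]$, and the goal is to estimate $|\{x_1,\dots,x_n\}|$. The central error is $O(1/\eps)$. Robust shuffle protocols have error $\Omega(\sqrt n)$~\cite{BCJM21}, and error $\tO(\sqrt n)$ is achievable under approximate DP with one message per user in expectation~\cite{CGKM21}. Without robustness, a lower bound was known for single-message protocols~\cite{CGKM21}, but we know of no super-constant bound even for two messages. We prove one for every $k$ up to almost $n$.

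\begin{theorem}\label{thm:dist-lb}
For every $\eps>0$ there is $c_\eps>0$ such that the following holds for all $k\ge1$ and $\delta\le1/100$. If a $k$-message $(\eps,\delta)$-$\sDP$ protocol estimates the number of distinct elements to within $\alpha$ with probability at least $2/3$ on every dataset, then
\[
\alpha\ \ge\ c_\eps\sqrt{\frac{n}{k\ln(2k)}}-1 .
\]
\end{theorem}

So with polylogarithmically many messages the optimal error under approximate DP is $\tTh(\sqrt n)$, whether or not robustness is required. The theorem also shows that constant error needs $\Omega(n/\log n)$ messages per user. This is nearly tight, even under pure DP.

\begin{theorem}\label{thm:dist}
For all $n\ge2$ and $\eps\in(0,1]$, there is a private-coin $\eps$-$\sDP$ protocol for distinct elements with RMSE $O(1/\eps)$. Each user always sends at most $n\cdot\poly\log(n/\eps)$ messages, each of $O(\log(n/\eps))$ bits.
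\end{theorem}

Our protocols are not robust. By~\cite{BCJM21,CU21}, no protocols with these guarantees can be.

\subsection{Technical Overview}

Our starting point is the idea with which Ghazi, Kumar and Manurangsi~\cite{GKM23} made a counting protocol purely private. A user \emph{pads} its contribution with messages that do not affect the answer, and with a small probability $q$ it \emph{drops} its input together with the padding. The views that would betray an input lie at the edge of the support. Padding makes them exponentially unlikely in a normal run, while a drop produces them with much larger probability and regardless of the input. The input then has almost no effect on their likelihood.

We apply this idea twice to build two-user protocols that reveal one bit and, up to a factor $e^{\pm\eta}$ on the probability of every view, nothing else. The first reveals an XOR. Cheu and Yan~\cite{CY22} introduced this form of security to the shuffle model and achieved it for modular sums, also by mixing in an input-independent distribution. Their cost is at least linear in $1/\eta$. We compose polynomially many instances, so we need a cost that is logarithmic in $1/\eta$.

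The second protocol reveals $a+bc$, where one user holds $(a,b)$ and the other holds $c$. The bit $c$ is padded into $r$ random shares, each of which leaks with probability $1/2$. With probability $2^{-r}$ they all leak, which pure DP cannot tolerate. We arrange matters so that the second user, by dropping its input, can \emph{force} all the shares to leak, with random values. A fake leak is then far more likely than a real one.

From products we obtain table lookups, in which one user chooses a secret table and the analyzer learns only the entry indexed by a sum of other users' bits. Passing from two-party encodings to more complex functions by garbling is the plan of~\cite{HIKR23,BEGI25}. As we understand it, \cite{BEGI25} also amplifies a leaky encoding, and their statistical encodings could replace our two-user protocols if approximate DP were enough.

To save messages, we express both tasks through a nearly linear number of lookups and spread these evenly over the users. For selection, each coordinate is examined by one small random group of users. Each group releases only $O(\log D)$ noisy maxima, from which the winner is read off bit by bit.

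In the lower bounds it is the adversary who drops users. Pointing out the messages of $m$ users in the view takes only $mk\ln(en/m)$ nats. (For $m=1$ this observation underlies~\cite{BHNS20,CGKM21}.) Once those messages are removed, the adversary can pad the view with $m$ simulated users of its choice, as in the attacks of~\cite{MMNW11,BCJM21}. If $m\gg\alpha^2$, a reconstruction argument in the style of~\cite{DN03,DMT07} then extracts $\Omega(n)$ more nats about the data than DP allows. Hence $\alpha^2k=\tOm(n)$.

\section{Preliminaries}

Message spaces and the range of $\omega$ are countable. For distributions $P,Q$, write $P\approx_\eta Q$ if $e^{-\eta}Q(v)\le P(v)\le e^{\eta}Q(v)$ for all $v$. This relation is preserved by post-processing and by taking mixtures with equal weights on both sides. The parameters add along chains and under independent products.

The discrete Laplace distribution $\DLap(a)$ gives $z\in\Z$ mass proportional to $e^{-a|z|}$. If $Z\sim\DLap(a)$, then $\E[Z^2]=O(1/a^2)$ and $\Pr[|Z|>\tau]\le2e^{-a\tau}$. Adding independent $\DLap(a)$ noise to the entries of an integer vector of $\ell_1$-sensitivity $\Delta$ is $a\Delta$-DP~\cite{DMNS06}.

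We write $|y|$ for Hamming weight and $\dist$ for Hamming distance. Entropy $H$, mutual information $I$ and divergence $\KL$ are measured in nats.

\begin{definition}[cf.~\cite{CY22}]
An \emph{$(\eta,\beta)$-gadget} for a function $f(u,v)$ is a private-coin shuffle protocol for two users, holding $u$ and $v$, with two properties. The analyzer outputs $f(u,v)$ with probability at least $1-\beta$. Moreover, the views on $(u,v)$ and $(u',v')$ are $\approx_\eta$ whenever $f(u,v)=f(u',v')$.
\end{definition}

An \emph{$f$-protocol} is a list of calls to $f$ that depends only on $\omega$. Each call names two users, possibly the same one. Each of them supplies one argument, computed from $\omega$ and its own input and coins. The \emph{ideal view} is the list of results. To \emph{compile} an $f$-protocol, we replace each call by an independent run of a gadget for $f$, and label the messages of that run with the number of the call.

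\begin{lemma}\label{lem:comp}
Fix $\omega$, and compile an $f$-protocol with $N$ calls using an $(\eta,\beta)$-gadget. The analyzer recovers the ideal view with probability at least $1-N\beta$. If the ideal views on two inputs are $\approx_{\eta_0}$, then the compiled views are $\approx_{\eta_0+2N\eta}$.
\end{lemma}

\begin{proof}
The first claim is a union bound. For the second, the labels make the compiled view equivalent to the tuple of the $N$ gadget views. Fix a preimage of each value of $f$, and let $\mathrm{Sim}$ replace each result in the ideal view by a fresh gadget view on its preimage. Conditioned on the arguments of all calls, the gadget runs are independent, so the compiled view is $\approx_{N\eta}$ to $\mathrm{Sim}$ of the ideal view. This remains true after averaging over the arguments. Now apply it to both inputs.
\end{proof}

\section{Building Blocks}

\subsection{XOR}

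In \Cref{alg:xor} all messages are identical, so the view is just their number. The analyzer outputs its parity.

\begin{algorithm}[h]
\caption{\small XOR Randomizer, with input $b\in\F_2$ and parameters $r,q$}\label{alg:xor}
\begin{algorithmic}[1]
\STATE With probability $1-q$: let $u=2r$, and let $y\in\F_2^r$ be uniform subject to $|y|\equiv b\pmod 2$
\STATE Otherwise (drop): let $u\in\{0,\dots,4r\}$ and $y\in\F_2^r$ be uniform and independent
\STATE Send $u+|y|$ messages
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:xor}
For every $\kappa\ge1$ there is a $(2^{-\kappa},2^{-\kappa})$-gadget for XOR in which each user sends $O(\kappa)$ messages.
\end{lemma}

\begin{proof}
Each user sends at most $5r$ messages, and the output is correct unless a user drops. The inputs $(0,1)$ and $(1,0)$ give the same view, so it remains to compare $(0,0)$ with $(1,1)$. Define
\[
A=\Big(\frac{1+z}{2}\Big)^r,\qquad B=\Big(\frac{1-z}{2}\Big)^r,\qquad U=\frac1{4r+1}\sum_{u=0}^{4r}z^u,\qquad W=(1-q)z^{2r}+qU .
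\]
The generating function of the number of messages sent on input $b$ is
\[
F_b=(1-q)z^{2r}\big(A+(-1)^bB\big)+qUA=WA+(-1)^b(1-q)z^{2r}B .
\]
Therefore
\[
F_0^2-F_1^2=4(1-q)z^{2r}WAB=4(1-q)z^{2r}\,W\cdot\frac{(1-z^2)^r}{4^r}.
\]
Since $W$ is a probability generating function of degree $4r$, this difference is supported on degrees in $[2r,8r]$, and its coefficients are at most $4\cdot2^{-r}$ in absolute value.

On the other hand, $F_b^2\ge q^2U^2A^2$ coefficientwise. Each coefficient of $U^2$ of degree in $[0,8r]$ is at least $(4r+1)^{-2}$, and $A^2$ is a probability generating function of degree $2r$. So each coefficient of $F_b^2$ of degree in $[2r,8r]$ is at least $q^2(4r+1)^{-2}$. The two views are thus $\approx_\eta$ with $\eta=4(4r+1)^22^{-r}/q^2$. Take $q=2^{-r/4}$ and a large enough $r=O(\kappa)$.
\end{proof}

\subsection{Products}

The \emph{product} function maps a sender's $(a,b)\in\F_2^2$ and a receiver's $c\in\F_2$ to $a+bc$. \Cref{alg:prod} computes it using calls to AND and XOR.

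\begin{algorithm}[h]
\caption{\small Product Protocol, with parameters $r,q$}\label{alg:prod}
\begin{algorithmic}[1]
\STATE Sender: sample uniform $a_1,\dots,a_r\in\F_2$; let $T_t=\{(p,p')\in\F_2^2: a_t+bp+p'=1\}$ and $e_1=a+\sum_ta_t$
\STATE Receiver, with probability $1-q$: sample $(c_t,d_t)_{t\le r}$ uniformly subject to $\sum_tc_t=c$; let $S_t=\{(c_t,d_t)\}$ and $e_2=\sum_td_t$
\STATE Receiver, otherwise (drop): sample uniform $c_1,\dots,c_r,e_2\in\F_2$; let $S_t=\{c_t\}\times\F_2$
\STATE Reveal each $W_t=S_t\cap T_t$ by four calls to AND, and $e=e_1+e_2$ by one call to XOR
\STATE Analyzer: output $e+\sum_t|W_t|\bmod2$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prod}
For every $\kappa\ge1$ there is a $(2^{-\kappa},2^{-\kappa})$-gadget for the product in which each user sends $O(\kappa^3)$ messages.
\end{lemma}

\begin{proof}
We first study the tuple $(W_1,\dots,W_r,e)$. Call it \emph{full} if every $W_t$ is a singleton.

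Suppose that the receiver does not drop, and let $o_t=|W_t|=a_t+bc_t+d_t$. Then $e+\sum_to_t=a+bc$, so the output is correct. Because of the $a_t$, the vector $o$ is uniform and independent of $(c_t,d_t)_{t\le r}$. Any $r-1$ of the pairs $(c_t,d_t)$ are uniform and independent. So a tuple with $|W_t|=o_t$ for all $t$ and with some $o_t=0$ has probability
\[
2^{-r}\,4^{-|o|}\cdot\bone\Big[e+\sum\nolimits_to_t=a+bc\Big],
\]
which depends on the inputs only through $a+bc$. A full tuple has probability at most $2^{-r}\cdot2\cdot4^{-r}$.

Suppose that the receiver drops. Then $W_t=\{(c_t,1+a_t+bc_t)\}$, and the tuple is uniform over the $2\cdot4^r$ full tuples.

Overall, the probability of a non-full tuple depends only on $a+bc$. For every input, the probability of a full tuple lies between $q4^{-r}/2$ and $q4^{-r}/2+2\cdot8^{-r}$. Inputs with the same value of $a+bc$ therefore give tuples that are $\approx_{\eta_0}$, where $\eta_0=4\cdot2^{-r}/q$. We take $q=2^{-r/2}$.

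Next, as in~\cite{HIKR23}, we replace each AND by $r$ calls to XOR. A user holding $1$ supplies the string $0^r$, and a user holding $0$ supplies a uniform string. The result is $0^r$ if the AND is $1$, and uniform otherwise. It is thus a post-processing of the AND, and it determines the AND except with probability $2^{-r}$.

We now have an XOR-protocol with $N=4r^2+1$ calls. Compile it using \Cref{lem:xor} with parameter $r$. By \Cref{lem:comp}, we obtain an $(\eta,\beta)$-gadget with $\eta=4\cdot2^{-r/2}+2N2^{-r}$ and $\beta=2^{-r/2}+(4r+N)2^{-r}$, in which each user sends $O(r^3)$ messages. A large enough $r=O(\kappa)$ finishes the proof.
\end{proof}

\subsection{Table Lookups}

From now on, every call is to the product function. We say that a protocol \emph{reveals exactly} a value if its ideal view determines that value and has a distribution that depends only on that value. Suppose that several such protocols are run with independent coins, on inputs that may be random and correlated. By conditioning on these inputs, we see that the joint ideal view is a post-processing of the list of revealed values.

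\begin{lemma}\label{lem:affine}
Suppose that one user, the \emph{owner}, knows an affine function $g:\F_2^K\to\F_2$, and that each bit of $x\in\F_2^K$ is held by some user. Then $g(x)$ can be revealed exactly with one call per bit, between the owner and the holder of that bit.
\end{lemma}

\begin{proof}
Write $g(x)=g_0+\sum_ig_ix_i$. The owner samples $a_1,\dots,a_K$ uniformly subject to $\sum_ia_i=g_0$, and call $i$ returns $a_i+g_ix_i$. The results are uniform subject to having sum $g(x)$.
\end{proof}

The next lemma uses the randomization of permutation branching programs from~\cite{Kil88,FKN94}.

\begin{lemma}[Lookup]\label{lem:lookup}
Let $m\ge2$. Suppose that the owner knows a matrix $\Lambda\in\F_2^{m\times K}$ and a table $\phi:\{0,\dots,m\}\to\F_2$, and that each bit of $x\in\F_2^K$ is held by some user. Then $\phi(|\Lambda x|)$ can be revealed exactly with $O(m^2\log m)$ calls per bit, between the owner and the holder of that bit.
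\end{lemma}

\begin{proof}
Let $y=\Lambda x$ and $\Omega=\Z_{m+1}\times\F_2$. Define $\sigma(h,z)=(h+1,z)$ and $\psi(h,z)=z+\phi(h)$. Note that $\psi$ is balanced, whatever $\phi$ is. The owner samples independent uniform permutations $\pi_0,\dots,\pi_m$ of $\Omega$. Consider the encoding that consists of
\[
p=\pi_0(0,0),\qquad \tau_t=\pi_t\circ\sigma^{y_t}\circ\pi_{t-1}^{-1}\quad(t\in[m]),\qquad \chi=\psi\circ\pi_m^{-1}.
\]
Let $p'=\tau_m\circ\dots\circ\tau_1(p)=\pi_m(|y|,0)$. Then $\chi(p')=\phi(|y|)$, so the encoding determines this value.

The map $(\pi_0,\dots,\pi_m)\mapsto(\tau_1,\dots,\tau_m,\pi_m)$ is a bijection, so the latter permutations are uniform and independent. The symmetric group of $\Omega$ acts transitively on the pairs $(p',\chi)$ in which $\chi$ is balanced and $\chi(p')$ has a given value. Hence $(p',\chi)$ is uniform over the pairs with $\chi(p')=\phi(|y|)$, independently of the $\tau_t$. Since $p$ is determined by $p'$ and the $\tau_t$, the distribution of the encoding depends only on $\phi(|y|)$.

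The encoding has $O(m^2\log m)$ bits. Given the owner's choices, each of them depends on at most one $y_t$. It is therefore an affine function of $y_t$, and so of $x$, that the owner knows. Reveal each bit using \Cref{lem:affine}.
\end{proof}

\section{Selection Protocol}

In this section we prove \Cref{thm:sel}.

\subsection{Algorithm}

\begin{condition}\label{cond}
We use the following parameters, and assume that $n\ge m$.
\begin{itemize}
\item $\lambda=\lceil\log_2D\rceil$, $\ \tau=\lceil(4\lambda/\eps)\ln(400\lambda D)\rceil$, $\ \Delta=2\tau+1$, and $\theta=e^{-1/(100\Delta)}$.
\item $B=\lceil100\Delta\ln(100D)\rceil$, $\ m=20B$, and $G=\min\{D,\lfloor n/m\rfloor\}$.
\item $\kappa$ is an integer with $N2^{-\kappa}\le\eps/100$, where $N$ is the total number of calls below.
\end{itemize}
\end{condition}

Identify the coordinates with distinct $\lambda$-bit strings, and split them into parts $J_1,\dots,J_G$ of size at most $\lceil D/G\rceil$. For $\ell\in[\lambda]$ and $v\in\{0,1\}$, let $J_{g,\ell,v}$ be the set of $j\in J_g$ whose $\ell$-th bit is $v$. We consider only triples $(g,\ell,v)$ for which this set is nonempty.

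The public string specifies $G$ disjoint groups of $m$ users, chosen uniformly at random. It also specifies independent geometric variables $E_1,\dots,E_D$ with $\Pr[E_j\ge u]=\theta^u$ for integers $u\ge0$. The first user in each group is its \emph{leader}. For $j\in J_g$, let $h_j$ be the sum of $x_{ij}$ over the users $i$ in group $g$, and let $s_j=h_j+E_j$.

The groups run \Cref{alg:sel}, compiled using \Cref{lem:prod} with parameter $\kappa$. Each lookup is that of \Cref{lem:lookup}, with the leader as the owner and $\Lambda$ the identity matrix. The analyzer runs \Cref{alg:sel-an}.

\begin{algorithm}[h]
\caption{\small Selection Protocol for Group $g$}\label{alg:sel}
\begin{algorithmic}[1]
\FOR{each triple $(g,\ell,v)$}
\STATE The leader samples $Z_{g,\ell,v}\sim\DLap(\eps/(4\lambda))$
\FOR{each $T\in\{-m,\dots,2m\}$, independently $\kappa$ times}
\STATE The leader samples bits $(\rho_j,\nu_j)_{j\in J_{g,\ell,v}}$ uniformly subject to $\sum_j\nu_j=0$
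\STATE For each $j\in J_{g,\ell,v}$, reveal $\nu_j+\rho_j\cdot\bone[h_j+E_j+Z_{g,\ell,v}\ge T]$ by a lookup\label{line:lookup}
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{\small Selection Analyzer}\label{alg:sel-an}
\begin{algorithmic}[1]
\STATE For each triple, let $\hat Y_{g,\ell,v}$ be the largest $T$ for which the revealed bits sum to $1$ in some repetition, or $-\infty$ if there is none
\STATE For each $\ell$, choose the bit $v$ that maximizes $\max_g\hat Y_{g,\ell,v}$, where an empty maximum is $-\infty$
\STATE Output the coordinate with these $\lambda$ bits, or an arbitrary one if there is none
\end{algorithmic}
\end{algorithm}

\subsection{Privacy Analysis}

For each triple, let $Y_{g,\ell,v}=\max_{j\in J_{g,\ell,v}}s_j+Z_{g,\ell,v}$.

\begin{lemma}\label{lem:priv}
The compiled protocol is $\eps$-$\sDP$.
\end{lemma}

\begin{proof}
Fix the public string. A user belongs to at most one group, so its input changes at most $2\lambda$ of the maxima, each by at most $1$. The vector $Y$ is therefore $(\eps/2)$-DP.

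The bits revealed in one execution of Line~\ref{line:lookup} are uniform subject to their sum. That sum is $0$ if $Y_{g,\ell,v}<T$, and is a fresh uniform bit otherwise. So the revealed bits, and with them the ideal view, are a post-processing of $Y$. By \Cref{lem:comp}, the compiled view is DP with parameter $\eps/2+2N2^{-\kappa}\le\eps$.
\end{proof}

\subsection{Utility Analysis}

The public variables $E_j$ serve to separate the best score from the others.

\begin{lemma}\label{lem:gap}
For any fixed integers $h_1,\dots,h_D$, with probability at least $0.99$ some $s_j$ exceeds all the other scores by at least $\Delta$.
\end{lemma}

\begin{proof}
Let $A_j(u)$ be the event that $s_j\ge\max_{j'\ne j}s_{j'}+u$. For every integer $w$ we have $\Pr[E_j\ge w+\Delta]\ge\theta^\Delta\Pr[E_j\ge w]$. Conditioning on the other scores gives $\Pr[A_j(\Delta)]\ge\theta^\Delta\Pr[A_j(0)]$. The events $A_j(\Delta)$ are disjoint, and some $A_j(0)$ always occurs. So the probability in question is at least $\theta^\Delta\ge0.99$.
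\end{proof}

\begin{lemma}\label{lem:util}
The protocol solves selection with probability at least $0.9$.
\end{lemma}

\begin{proof}
Let $\mu_j=\frac1n\sum_ix_{ij}$. Each of the following events fails with probability at most $0.01$.
\begin{enumerate}
\item $|h_j/m-\mu_j|\le1/40$ for all $j$. This follows from Hoeffding's bound for sampling without replacement~\cite{Hoe63}, as $2De^{-m/800}\le0.01$.
\item $E_j\le B$ for all $j$, as $D\theta^B\le0.01$.
\item $|Z_{g,\ell,v}|\le\tau$ for all of the at most $2\lambda D$ triples.
\item Some $s_{j^\circ}$ exceeds all the other scores by at least $\Delta$, by \Cref{lem:gap}.
\item All calls are decoded correctly, by \Cref{lem:comp}.
\item Whenever $Y_{g,\ell,v}\ge T$, the revealed bits sum to $1$ in some repetition. There are at most $N$ choices of $(g,\ell,v,T)$, and each fails with probability at most $2^{-\kappa}$.
\end{enumerate}
Assume that all six hold. Every $Y_{g,\ell,v}$ then lies in $[-\tau,m+B+\tau]\subseteq[-m,2m]$, so $\hat Y=Y$. Fix $\ell$. If $v$ is the $\ell$-th bit of $j^\circ$, then $\max_gY_{g,\ell,v}\ge s_{j^\circ}-\tau$. For the other value of $v$, this maximum is at most $s_{j^\circ}-\Delta+\tau<s_{j^\circ}-\tau$. The analyzer therefore outputs $j^\circ$. For every $j$ we have $h_{j^\circ}\ge h_j-B$, and so $\mu_{j^\circ}\ge\mu_j-2/40-B/m=\mu_j-1/10$.
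\end{proof}

\subsection{Communication Analysis}

\begin{lemma}\label{lem:comm}
Each group makes $O(\lceil D/G\rceil\cdot\lambda\kappa m^4\log m)$ calls, and each user sends $O(\lceil D/G\rceil\cdot\lambda\kappa^4m^4\log m)$ messages.
\end{lemma}

\begin{proof}
Each coordinate lies in $\lambda$ of the sets $J_{g,\ell,v}$, and so takes part in $\lambda(3m+1)\kappa$ lookups. A lookup has $m$ input bits and makes $O(m^3\log m)$ calls. A call costs $O(\kappa^3)$ messages.
\end{proof}

\subsection{Putting Things Together: Proof of \Cref{thm:sel}}

\begin{proof}[Proof of \Cref{thm:sel}]
We have $m=O((\log D)^3/\eps)$, so $n\ge m$ if $C$ is large enough. By \Cref{lem:comm}, $N\le\kappa\cdot\poly(D/\eps)$, so some $\kappa=O(\log(D/\eps))$ satisfies \Cref{cond}. Privacy and accuracy are \Cref{lem:priv,lem:util}. Since $\lceil D/G\rceil\le1+2mD/n$, \Cref{lem:comm} gives the number of messages. Each message is the label of one of $\poly(D/\eps)$ calls to XOR, which gives the message length.
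\end{proof}

\section{Distinct Elements Protocol}

Here each user owns one element of the domain, which spreads the work evenly.

\begin{proof}[Proof of \Cref{thm:dist}]
Let $M$ be the power of two in $[4n,8n)$, and let $\kappa\ge2$ be fixed below. For $j\in[n]$, let $\xi_j\in\F_2^n$ be the vector whose $i$-th bit is $\bone[x_i=j]$. That bit is held by user $i$.

User $j$ samples a uniform $\Lambda_j\in\F_2^{\kappa\times n}$ and a uniform $t_j\in\Z_M$. If $j<n$, it also samples a uniform $r_j\in\Z_M$. User $n$ samples $Z\sim\DLap(\eps/4)$ and sets $r_n=Z\bmod M$, and user $1$ holds $r_0=0$. Let $u_j=\bone[\Lambda_j\xi_j\ne0]$. For each $j$, the protocol reveals exactly the bits of the two residues
\[
o_j=u_j+t_j\qquad\text{and}\qquad o_j'=r_j-t_j-r_{j-1}\qquad\text{in }\Z_M .
\]
Each bit of $o_j$ is a function of $|\Lambda_j\xi_j|$ that user $j$ knows, so \Cref{lem:lookup} applies. Each bit of $o_j'$ is a linear function, known to user $j$, of the indicator vector of $r_{j-1}$ in $\F_2^M$, so \Cref{lem:affine} applies. The analyzer takes the representative of $\sum_j(o_j+o_j')$ in $[-M/4,3M/4)$ and clamps it to $[0,n]$.

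\paragraph{Communication.}
Each user takes part in $O(n\log n\cdot\kappa^2\log\kappa)$ calls, counting both roles. Let $N$ be the total number of calls, and choose $\kappa=O(\log(n/\eps))$ with $(N+n)2^{-\kappa}\le\eps/(4n^2)$. Compiling with \Cref{lem:prod} gives the stated number and length of messages.

\paragraph{Privacy.}
Condition on the matrices $\Lambda_j$, and let $S=\sum_ju_j$. Changing one input changes at most two of the vectors $\xi_j$, so $S+Z$ is $(\eps/2)$-DP. The values $o_1,\dots,o_n$ and $o_1+o_1',\dots,o_{n-1}+o_{n-1}'$ are uniform and independent, because of the masks $t_j$ and $r_j$. The sum of all $2n$ residues is $S+Z\bmod M$. So the ideal view is a post-processing of $S+Z$, and it remains $(\eps/2)$-DP after averaging over the matrices. By \Cref{lem:comp}, the compiled protocol is $\eps$-$\sDP$.

\paragraph{Utility.}
If $\xi_j=0$ then $u_j=0$, and otherwise $u_j=1$ except with probability $2^{-\kappa}$. So, except with probability $(N+n)2^{-\kappa}\le1/n^2$, all calls are decoded correctly and $S$ is the number of distinct elements. In that case the error is at most $|Z|$: there is no wraparound if $|Z|\le n$, and the error never exceeds $n$. The MSE is thus at most $\E[Z^2]+1=O(1/\eps^2)$.
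\end{proof}

\section{Lower Bounds}

Fix a $k$-message $(\eps,\delta)$-$\sDP$ protocol, and let $V$ be its view. For a set $S$ of users, let $Y_S$ be the multiset of their messages, and let $\bar S=[n]\setminus S$.

\subsection{The Cost of Dropping Users}

\begin{lemma}\label{lem:drop}
Suppose that $N$ of the users hold independent random inputs $X=(X_1,\dots,X_N)$, each ranging over a set of size $L$, and that the other inputs are fixed. For every set $S$ of $m$ users, where $1\le m<n$,
\[
I(X;\omega,Y_S,Y_{\bar S})\le N(\eps+2+2\delta\ln L)+mk\ln(en/m).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the binary string that marks the positions in $V$ whose messages came from $S$. The pair $(V,\Gamma)$ determines $\omega$, $Y_S$ and $Y_{\bar S}$, so the left side is at most $I(X;V)+H(\Gamma\mid V)$.

The length of $\Gamma$ is determined by $V$. In expectation, $\Gamma$ has at most $mk$ ones and at most $(n-m)k$ zeros. Entropy is at most cross-entropy, so comparing with independent bits of mean $m/n$ gives
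\[
H(\Gamma\mid V)\le mk\ln\frac nm+(n-m)k\ln\frac n{n-m}\le mk\ln\frac{en}m .
\]

By independence, $I(X;V)\le\sum_iI(X_i;V\mid X_{-i})$. Fix $i$ and $X_{-i}$, and let $P_u$ be the law of $V$ when $X_i=u$. Fix a value $u_0$, and let $Q=\frac12P_{u_0}+\frac1{2L}\sum_uP_u$. The set $A_u=\{v:P_u(v)>2e^\eps P_{u_0}(v)\}$ satisfies $P_u(A_u)\le P_u(A_u)/2+\delta$ by DP, so $P_u(A_u)\le2\delta$. The ratio $P_u/Q$ is at most $4e^\eps$ outside $A_u$, and at most $2L$ everywhere. Hence $\KL(P_u\|Q)\le\eps+\ln4+2\delta\ln L$ for every $u$. The mutual information between $X_i$ and $V$ is at most $\max_u\KL(P_u\|Q)$, which completes the proof.
\end{proof}

\subsection{Distinct Elements: Proof of \Cref{thm:dist-lb}}

We need a reconstruction lemma that tolerates a constant failure probability.

\begin{lemma}\label{lem:recon}
Let $L\ge2$ and $m\ge10^4L(\alpha+1)^2$. Let $b\in[L]^m$ be uniform, let $W$ be any random variable, and let $y\in[L]^m$ be uniform and independent of $(b,W)$. Suppose that a randomized procedure $\mathrm{Ans}(W,y)$ is within $\alpha$ of $\dist(b,y)$ with probability at least $2/3$. Then $I(b;W)\ge m(\frac1{12}\ln L-1)$.
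\end{lemma}

\begin{proof}
Let $\mathcal C(w)$ be the set of $u\in[L]^m$ such that $|\mathrm{Ans}(w,y)-\dist(u,y)|\le\alpha$ with probability at least $0.6$, over $y$ and the coins of $\mathrm{Ans}$. By averaging, $\Pr[b\in\mathcal C(W)]\ge1/6$.

If $u,u'\in\mathcal C(w)$, then $|\dist(u,y)-\dist(u',y)|\le2\alpha$ with probability at least $0.2$. Suppose that $\dist(u,u')\ge m/2$. The difference $\dist(u,y)-\dist(u',y)$ is a sum of $K$ independent uniform signs, where $K$ is binomial with mean $2\dist(u,u')/L\ge m/L$. By Chebyshev's inequality, $\Pr[K<m/(2L)]\le4L/m$. Given $K\ge1$, the sum takes any one value with probability at most $1/\sqrt K$. So it lies in $[-2\alpha,2\alpha]$ with probability at most
\[
4L/m+(4\alpha+1)\sqrt{2L/m}<0.2,
\]
which is a contradiction. Thus $\mathcal C(w)$ has diameter less than $m/2$, and $|\mathcal C(w)|\le2^mL^{m/2}$. Conditioning on whether $b\in\mathcal C(W)$ gives
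\[
H(b\mid W)\le\ln2+m\ln2+m\ln L-\tfrac16\cdot\tfrac m2\ln L .
\]
The claim follows because $H(b)=m\ln L$ and $(m+1)\ln2\le m$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:dist-lb}]
Let $L=\lceil e^{16(\eps+4)}\rceil$ and $m=\lceil10^4L(\alpha+1)^2\rceil$. It suffices to prove that $m=\Omega_\eps(n/(k\ln(2k)))$, so we may assume that $m\le n/(4L)$. Let $N$ be the largest multiple of $m$ that is at most $n/(2L)$. Then $N\ge n/(4L)$ and $N+m<n$. Identify $[N]\times[L]$ and one more symbol $\bot$ with distinct elements of $[n]$.

Sample $b\in[L]^N$ uniformly. User $j\le N$ holds $(j,b_j)$, and all the other users hold $\bot$. Let $S$ consist of the last $m$ users, and let $W=(\omega,Y_{\bar S})$.

Split $[N]$ into blocks of size $m$, and fix a block $J$. Given $W$ and $y\in[L]^J$, run the randomizers of $S$ on the inputs $(j,y_j)$ for $j\in J$, using $\omega$ and fresh private coins. Add their messages to $Y_{\bar S}$, shuffle, and run the analyzer. For fixed $b$ and $y$, this is distributed exactly as an execution of the protocol on a dataset with $N+1+\dist(b_J,y)$ distinct elements. Subtracting $N+1$ gives a procedure as in \Cref{lem:recon}. The blocks are independent, so
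\[
I(b;W)\ge\sum_JI(b_J;W)\ge N\big(\tfrac1{12}\ln L-1\big).
\]
Comparing this with \Cref{lem:drop}, and using $\frac1{12}-2\delta\ge\frac1{16}$, we get
\[
mk\ln(en/m)\ge N\big(\tfrac1{16}\ln L-\eps-3\big)\ge N\ge n/(4L).
\]
So $u=n/m$ satisfies $u\le4Lk\ln(eu)$. Since $\ln(eu)\le2\sqrt u$, this gives $u\le64L^2k^2$. Substituting back, $u\le4Lk\ln(64eL^2k^2)=O_\eps(k\ln(2k))$, as required.
\end{proof}

\subsection{Selection: Proof of \Cref{thm:sel-lb}}

We combine \Cref{lem:drop} with the standard planted-coordinate argument (see, e.g.,~\cite{Sha14,Ull18,CGKM21}).

\begin{proof}[Proof of \Cref{thm:sel-lb}]
We may assume that $n\le D$ and that $D$ is large, since otherwise the claim follows from $k\ge1$. Let $P_0$ be the law of $(\omega,Y_{\{1\}},\dots,Y_{\{n\}})$ when all input bits are uniform and independent. Let $P_j$ be its law when coordinate $j$ is instead $1$ for every user. In the latter case, by Hoeffding's bound, $j$ is the only valid answer except with probability $De^{-0.32n}\le1/20$. So the output is $j$ with probability at least $0.6$.

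Let $p_j$ be the probability that the output is $j$ under $P_0$. Data processing gives $\KL(P_j\|P_0)\ge0.6\ln(1/p_j)-\ln2$. Since $\sum_jp_j\le1$, Jensen's inequality yields
\[
\sum_j\KL(P_j\|P_0)\ge D(0.6\ln D-\ln2).
\]

Given $\omega$, the users are independent under both laws, so $\KL(P_j\|P_0)$ is a sum of one term per user. Under uniform inputs, $I(x_{ij};Y_{\{i\}}\mid\omega)$ is the average of two divergences, one of which is the term of user $i$. That term is therefore at most $2I(x_{ij};Y_{\{i\}}\mid\omega)$. As the bits of $x_i$ are independent,
\[
\sum_j\KL(P_j\|P_0)\le2\sum_iI(x_i;Y_{\{i\}}\mid\omega)\le2n\big(\eps+4+k\ln(en)\big).
\]
The last step is \Cref{lem:drop} with $N=m=1$, $L=2^D$ and $\delta\le1/D$. The two bounds and $n\le D$ imply that $nk=\Omega_\eps(D)$.
\end{proof}

\section{Conclusions and Open Questions}

For constant $\eps$, we have shown that selection takes $\tTh(1+D/n)$ messages per user, and that counting distinct elements with central accuracy takes $\tTh(n)$. Pure and approximate DP have the same cost for both tasks, up to polylogarithmic factors. The following questions remain.

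\begin{itemize}
\item \textbf{Identical randomizers.} Each of our gadgets needs exactly one user in each role, and we ensure this by numbering the users. We have not proved \Cref{thm:sel,thm:dist} for users who all run the same randomizer. Do the same bounds hold in that case?

\item \textbf{The full trade-off for distinct elements.} \Cref{thm:dist-lb} is nearly tight when $k$ is polylogarithmic and when $k$ is nearly linear. Is error $\tO(\sqrt{n/k})$ achievable in between?

\item \textbf{Lower-order factors.} Our protocols carry large powers of $\log D$ and $\log n$, and the selection protocol also carries a power of $1/\eps$. Can selection be solved with $O(D/k)$ users over a wide range of $k$? What is the right dependence on $\eps$?
\end{itemize}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
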